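\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Spherical means via Gaussians]{Noncommutative maximal ergodic theorems on the Heisenberg group via complex Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it MR(2010) Subject Classification.} Primary 46L55, 37A15; Secondary 46L51, 42B25.}
\thanks{{\it Keywords.} Noncommutative $L_p$ space, spherical means, Heisenberg group, maximal ergodic theorem, Gaussian averages.}

\begin{abstract}
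We give a short proof of Hong's noncommutative maximal ergodic theorems for spherical means on the Heisenberg group $H^n$ and on its reduced quotient, $n\geq2$. One argument covers both groups and all radii. It yields the optimal range $p>2n/(2n-1)$, where Hong obtained $p>(2n-1)/(2n-2)$ on $H^n$. The sphere is written as a superposition of complex Gaussians, whose eigenvalues are elementary functions. Fractional integrals, analytic families of operators and asymptotics of special functions are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider the averages over the horizontal spheres $\{(z,0):|z|=r\}$ in a measure preserving action of the Heisenberg group $H^n$, $n\geq2$. Their maximal function is bounded on $L_p$ for $p>(2n-1)/(2n-2)$ by a theorem of Nevo and Thangavelu \cite{NeTh97}. The optimal range $p>2n/(2n-1)$ is the same as in Stein's theorem \cite{Ste76} on $\R^{2n}$. It was reached by Narayanan and Thangavelu \cite{NaTh04} through spectral theory, and by M\"uller and Seeger \cite{MuSe04} through oscillatory integral operators with fold singularities. Ryu and Seeger \cite{RySe23} later extended it to two-step nilpotent groups.

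Noncommutative maximal ergodic theory in $L_p$ starts from the Dunford--Schwartz inequality of Junge and Xu \cite{JuXu07}. Euclidean spheres are treated in \cite{Hon17}, discrete spheres in \cite{CHL24}, and averages over submanifolds and variable hypersurfaces in \cite{LaLi26}. The work closest to ours is that of Hong \cite{Hon16}, who carried the Nevo--Thangavelu theorem over to trace preserving actions on von Neumann algebras. His proof combines Riemann--Liouville integrals, higher order $g$-functions, the bounds of \cite{NeTh97} for derivatives of spherical functions, and Stein's analytic interpolation. For the reduced Heisenberg group and large radii he obtained $p>2n/(2n-1)$ by a second argument, which needs transference, the operator-valued Euclidean spherical theorem and Laguerre asymptotics. He left that range open on $H^n$, and we are not aware of an earlier proof of it for noncommutative actions.

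Here we prove both of Hong's theorems at once, in the optimal range. The Laplace transform of the spherical means in the variable $r^2$ is the average against $e^{-s|z|^2}$. Inverting it reduces the problem to \emph{lacunary} maximal inequalities for these Gaussian averages. In $L_q$, $q>1$, we simply take the absolute value of the Gaussian. In $L_2$ we compute its eigenvalues, which have the form $s^n(s-b)^k/(s+b)^{n+k}$ or $e^{-\mu/s}$. Ordinary interpolation finishes the proof. The only maximal theorem we quote is that of Junge and Xu for a one-parameter flow.

Several of the ingredients are borrowed. Representing a sphere by complex Gaussians, with $\re s$ frozen on each dyadic block of radii, is the first step of the circle method as used on $\Z^d$ by Magyar \cite{Mag97} and by Magyar, Stein and Wainger \cite{MSW02}. Comparing two maximal operators through a square function, and interpolating against a crude bound near $L_1$, are classical devices \cite{Ste76,Rub86}. The eigenvalue formula is a form of Mehler's formula; see \cite{Fol89}. The use of ergodic averages along horizontal lines in Section \ref{sec:Lq} follows \cite{NeTh97,Hon16}. Our contribution is to combine these on $H^n$, by means of the elementary estimates of Section \ref{sec:spectral}.

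The next section fixes the notation, lists the facts that we use about noncommutative $L_p$ spaces, and states the results.

\section{Preliminaries, framework, and statement of results}

\subsection{Vector-valued noncommutative $L_p$-spaces}
Throughout, $\M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$, and $L_p(\M)$, $1\leq p\leq\infty$, are the associated $L_p$ spaces. Following Pisier \cite{Pis98} and Junge \cite{Jun02}, for a family $(x_i)_{i\in I}$ in $L_p(\M)$ we put
$$\big\|{\sup_i}^+x_i\big\|_p=\inf\ \|a\|_{2p}\,\sup_i\|y_i\|_\infty\,\|b\|_{2p},$$
the infimum being over all factorizations $x_i=ay_ib$ with $a,b\in L_{2p}(\M)$ and $y_i\in\M$. This is the norm of the Banach space $L_p(\M;\ell_\infty)$. We need five standard properties.

\begin{enumerate}[\rm (a)]
\item The norm of a family is the supremum of the norms of its finite subfamilies \cite[Proposition 2.1 and Remark 2.4]{JuXu07}. Hence Minkowski's inequality holds: if $x_i=\int x_i(\omega)\,d\omega$ are Bochner integrals and $\|\sup_i^+x_i(\omega)\|_p\leq h(\omega)$ with $h$ measurable, then $\|\sup_i^+x_i\|_p\leq\int h$.

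\item If the $x_i$ are self-adjoint, the norm equals the infimum of $\|y\|_p$ over all $y\in L_p(\M)$ with $-y\leq x_i\leq y$ for every $i$ \cite[Remark 4.1]{CXY13}.

\item The spaces $L_p(\M;\ell_\infty)$, $1\leq p\leq\infty$, form an isometric complex interpolation scale \cite[Proposition 2.5]{JuXu07}. So the Riesz--Thorin inequality holds for linear maps $L_p(\M)\to L_p(\M;\ell_\infty)$.

\item If $i\mapsto j(i)$ is any map between index sets and $c_i$ are scalars with $|c_i|\leq1$, then $\|\sup_i^+c_ix_{j(i)}\|_p\leq\|\sup_j^+x_j\|_p$. This is clear from the definition.

\item We have $\|\sup_j^+x_j\|_2\leq2(\sum_j\|x_j\|_2^2)^{1/2}$. Indeed, a finite self-adjoint family satisfies $\pm x_j\leq|x_j|\leq(\sum_kx_k^2)^{1/2}$, because the square root is operator monotone. Now apply (a) and (b) to real and imaginary parts.
\end{enumerate}

\subsection{$W^*$-dynamical systems}
An \emph{action} of a locally compact group $G$ on $(\M,\tau)$ is a homomorphism $\alpha$ from $G$ to the trace preserving automorphisms of $\M$ such that $g\mapsto\alpha(g)x$ is weak* continuous for each $x\in\M$. For $1\leq p<\infty$ it induces a strongly continuous representation by positive isometries of $L_p(\M)$, which is unitary when $p=2$. For a finite complex measure $\nu$ on $G$ we write $\alpha(\nu)x=\int\alpha(g)x\,d\nu(g)$, the integral being weak* when $p=\infty$. The same notation is used for unitary representations.

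The noncommutative form of Birkhoff's maximal inequality reads as follows.

\begin{theorem}[Junge--Xu {\cite[Section 4]{JuXu07}}]\label{thm:JX}
For $1<q<\infty$ there is a constant $C_q$ such that, for every action $\beta$ of $\R$ and every $x\in L_q(\M)$,
$$\Big\|{\sup_{R>0}}^+\frac1R\int_0^R\beta(r)x\,dr\Big\|_q\leq C_q\|x\|_q.$$
\end{theorem}

\subsection{Statement of results}
The group $H^n$ is $\C^n\times\R$ with the product
$$(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\im(z\cdot\overline{z'})\big),$$
and $\sigma_r$ is the rotation invariant probability measure on $\{(z,0):|z|=r\}$.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $2n/(2n-1)<p\leq\infty$. There is a constant $C_{p,n}$ such that, for every action $\alpha$ of $H^n$ on any $(\M,\tau)$,
$$\big\|{\sup_{r>0}}^+\alpha(\sigma_r)x\big\|_p\leq C_{p,n}\|x\|_p,\qquad x\in L_p(\M).$$
\end{theorem}

Since $2n/(2n-1)<(2n-1)/(2n-2)$, this contains both the global ($r>1$) and the local ($r\leq1$) assertions of \cite[Theorem 2.5]{Hon16}. The range cannot be enlarged even for translations on $L_\infty(H^n)$; see \cite{MuSe04,RySe23}.

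Let $\bar\sigma_r$ be the image of $\sigma_r$ in the reduced group $\bar H^n=H^n/(\{0\}\times\Z)$. Composing an action of $\bar H^n$ with the quotient map gives an action of $H^n$ with the same spherical means. We therefore obtain \cite[Theorem 2.6]{Hon16} as well, now for all radii.

\begin{corollary}
The inequality of Theorem \ref{thm:main} holds, for the same $n$ and $p$, for actions of $\bar H^n$ and the measures $\bar\sigma_r$.
\end{corollary}

Section \ref{sec:spectral} contains a Hilbert space estimate for Gaussian averages, and Section \ref{sec:max} contains the proof of Theorem \ref{thm:main}. From now on $n\geq2$. The letter $C$ stands for constants that depend only on $n$ and on the Lebesgue exponents involved.

\section{Gaussian spectral theory}\label{sec:spectral}

For $\re s>0$ let $\gamma_s$ be the complex measure on $H^n$ given by
$$\int f\,d\gamma_s=\Big(\frac s\pi\Big)^n\int_{\C^n}f(z,0)\,e^{-s|z|^2}\,dz.$$

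\subsection{Eigenvalues}
We recall the Stone--von Neumann theorem in the Fock model \cite[Chapter 1]{Fol89}. For $b>0$, consider the entire functions on $\C^n$ that are square integrable against $e^{-2b|\zeta|^2}d\zeta$. They form a Hilbert space in which the monomials are an orthogonal basis, and $H^n$ acts on it by
$$\rho_b(z,t)F(\zeta)=e^{-4ibt-b|z|^2-2b\,\zeta\cdot\bar z}\,F(\zeta+z).$$
Every irreducible unitary representation of $H^n$ is equivalent to some $\rho_b$, to the composition of some $\rho_b$ with the automorphism $(z,t)\mapsto(\bar z,-t)$, or to a character $(z,t)\mapsto e^{2i\re(z\cdot\bar\eta)}$ with $\eta\in\C^n$.

\begin{lemma}\label{lem:eigen}
Let $\rho$ be an irreducible unitary representation of $H^n$. There is an orthogonal basis in which all the operators $\rho(\gamma_s)$, $\re s>0$, are diagonal. For each diagonal entry $m(s)$ there is $\mu\geq0$ such that, whenever $\re s>0$,
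\begin{equation}\label{eq:three}
|m(s)|\leq1,\qquad|m(s)-1|\leq\frac{n\mu}{|s|},\qquad\mu\,|m(s)|^2\leq\frac{|s|^2}{\re s}.
\end{equation}
\end{lemma}

\begin{proof}
For a character, $m(s)=e^{-\mu/s}$ with $\mu=|\eta|^2$. Then \eqref{eq:three} follows from $|e^{-v}-1|\leq|v|$ for $\re v\geq0$ and from $ye^{-2y}\leq1$ for $y\geq0$.

The automorphism above preserves $\gamma_s$, so it remains to consider $\rho_b$. We use the reproducing formula
$$\Big(\frac c\pi\Big)^n\int_{\C^n}e^{-c|z|^2+c\,v\cdot\bar z}P(z)\,dz=P(v),$$
valid for $c>0$, $v\in\C^n$ and holomorphic polynomials $P$. Let $F$ be a monomial of degree $k$ and let $s>0$. Taking $c=s+b$, $v=-2b\zeta/c$ and $P=F(\zeta+\cdot)$, we get
$$\rho_b(\gamma_s)F(\zeta)=\Big(\frac s\pi\Big)^n\int_{\C^n}e^{-(s+b)|z|^2-2b\,\zeta\cdot\bar z}F(\zeta+z)\,dz=\Big(\frac s{s+b}\Big)^nF\Big(\frac{s-b}{s+b}\,\zeta\Big).$$
By analytic continuation, for all $\re s>0$,
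$$\rho_b(\gamma_s)F=m(s)F,\qquad m(s)=\Big(\frac s{s+b}\Big)^n\Big(\frac{s-b}{s+b}\Big)^k.$$

Put $\mu=(k+1)b$. Since $|s+b|\geq\max(|s|,|s-b|)$, each of the $n+k$ factors of $m(s)$ has modulus at most $1$. The first $n$ factors differ from $1$ by at most $b/|s|$, and the others by at most $2b/|s|$. Hence $|m(s)|\leq1$ and
$$|m(s)-1|\leq(n+2k)b/|s|\leq n\mu/|s|.$$
Finally, let $\kappa=|s-b|^2/|s+b|^2\in[0,1)$. Then $1-\kappa=4b\re s/|s+b|^2$, and $(k+1)\kappa^k\leq1+\kappa+\dots+\kappa^k\leq(1-\kappa)^{-1}$. Therefore
$$|m(s)|^2\leq\frac{|s|^2}{|s+b|^2}\,\kappa^k=\frac{|s|^2}{4b\re s}\,(1-\kappa)\kappa^k\leq\frac{|s|^2}{4\mu\re s}.\qedhere$$
\end{proof}

\subsection{A square function}

\begin{lemma}\label{lem:square}
Let $\rho$ be a strongly continuous unitary representation of $H^n$, and let $\re w=1$. Then every vector $x$ satisfies
$$\sum_{j\in\Z}\|\rho(\gamma_{2^jw})x-\rho(\gamma_{2^j})x\|^2\leq C(1+\log|w|)\,\|x\|^2.$$
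\end{lemma}

\begin{proof}
The closed invariant subspace generated by $x$ is separable, so on it $\rho$ is a direct integral of irreducible representations \cite[Chapter 7]{Fol95}. Both sides of the inequality are integrals of the same expressions over the fibres. We may thus assume that $\rho$ is irreducible, and by Lemma \ref{lem:eigen} it suffices to show
$$\sum_{j\in\Z}|m(2^jw)-m(2^j)|^2\leq C(1+\log|w|)$$
for every $m$ satisfying \eqref{eq:three}. If $\mu=0$ then $m\equiv1$. Otherwise put $y_j=2^j/\mu$. As $|w|\geq\re w=1$, the three bounds in \eqref{eq:three} give
$$|m(2^jw)-m(2^j)|^2\leq4\min\big(1,\ n^2y_j^{-2},\ |w|^2y_j\big).$$
The terms with $y_j\geq1$ and those with $y_j\leq|w|^{-2}$ are dominated by geometric series with sum at most $C$. At most $1+2\log_2|w|$ terms remain, and each is at most $4$.
\end{proof}

\section{Maximal ergodic theorems}\label{sec:max}

Fix an action $\alpha$ of $H^n$ and write $A_r=\alpha(\sigma_r)$ and $G_s=\alpha(\gamma_s)$. In polar coordinates, with $u=|z|^2$,
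\begin{equation}\label{eq:laplace}
G_sx=\frac{s^n}{(n-1)!}\int_0^\infty e^{-su}u^{n-1}A_{\sqrt u}\,x\,du.
\end{equation}
We shall deduce Theorem \ref{thm:main} from two estimates for $G_s$, which are proved in the subsections below.

\begin{proposition}\label{pro:Lq}
Let $1<q<\infty$ and $\re w=1$. Then
$$\big\|{\sup_{a>0}}^+G_{aw}x\big\|_q\leq C|w|^n\|x\|_q,\qquad x\in L_q(\M).$$
\end{proposition}

\begin{proposition}\label{pro:L2}
Let $\re w=1$. Then
$$\big\|{\sup_{j\in\Z}}^+G_{2^jw}x\big\|_2\leq C(1+\log|w|)^{1/2}\|x\|_2,\qquad x\in L_2(\M).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $p=\infty$ is trivial, so by (c) we may assume $2n/(2n-1)<p<2$. The lower bound on $p$ says that $2/p-1<1-1/n$. For $1<q<p$ define $\theta\in(0,1)$ by $1/p=\theta/q+(1-\theta)/2$. Since $\theta\to2/p-1$ as $q\to1$, we can fix $q$ so that
\begin{equation}\label{eq:theta}
n(1-\theta)>1.
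\end{equation}
Let $x\in L_p(\M)$ and write $w=1+i\xi$, $\xi\in\R$. Interpolating the two propositions by (c), we obtain
\begin{equation}\label{eq:Lp}
|w|^{-n}\big\|{\sup_{j\in\Z}}^+G_{2^jw}x\big\|_p\leq C|w|^{-n(1-\theta)}(1+\log|w|)^{1/2}\|x\|_p.
\end{equation}
By \eqref{eq:theta}, the right side is an integrable function of $\xi$.

For $j\in\Z$ define $f_j:\R\to L_p(\M)$ by
$$f_j(u)=e^{-u}u^{n-1}A_{\sqrt{2^{-j}u}}\,x\quad(u>0),\qquad f_j(u)=0\quad(u\leq0).$$
This function is continuous and integrable. By \eqref{eq:laplace} and a change of scale,
$$\int_\R e^{-i\xi u}f_j(u)\,du=(n-1)!\,w^{-n}G_{2^jw}x.$$
This Fourier transform is integrable by \eqref{eq:Lp}, so Fourier inversion recovers $f_j$ at every point. Given $r>0$, write $r^2=2^{-j(r)}u(r)$ with $j(r)\in\Z$ and $1\leq u(r)<2$. Inversion for $f_{j(r)}$ at $u(r)$ gives
$$A_rx=\frac{(n-1)!}{2\pi}\int_\R u(r)^{1-n}e^{u(r)w}\,w^{-n}\,G_{2^{j(r)}w}\,x\,d\xi.$$
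The scalar $u(r)^{1-n}e^{u(r)w}$ has modulus at most $e^2$. Hence (a), (d) and \eqref{eq:Lp} yield
$$\big\|{\sup_{r>0}}^+A_rx\big\|_p\leq C\|x\|_p\int_\R|w|^{-n(1-\theta)}(1+\log|w|)^{1/2}\,d\xi\leq C\|x\|_p.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{pro:Lq}}\label{sec:Lq}
Since $x$ is a combination $x_1-x_2+i(x_3-x_4)$ of positive elements with $\|x_k\|_q\leq\|x\|_q$, we may assume $x\geq0$. Put
$$M_Rx=\frac1R\int_0^RA_rx\,dr=\int_{|v|=1}\frac1R\int_0^R\alpha(rv,0)x\,dr\,d\sigma_1(v).$$
For each unit vector $v\in\C^n$, the map $r\mapsto(rv,0)$ is a one-parameter subgroup of $H^n$. By Theorem \ref{thm:JX}, (a) and (b), there is $y\in L_q(\M)$ with $\|y\|_q\leq C\|x\|_q$ and $M_Rx\leq y$ for all $R>0$.

The substitution $u=r^2/a$ in \eqref{eq:laplace} gives
$$w^{-n}G_{aw}x=\frac2{(n-1)!}\int_0^\infty e^{-wr^2}r^{2n-1}A_{r/\sqrt a}\,x\,dr.$$
Here $A_{r/\sqrt a}\,x\geq0$ and $|e^{-wr^2}r^{2n-1}|\leq Ce^{-r}$. Moreover, by Fubini's theorem,
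$$\int_0^\infty e^{-r}A_{r/\sqrt a}\,x\,dr=\int_0^\infty Re^{-R}M_{R/\sqrt a}\,x\,dR\leq y.$$
Thus the real and imaginary parts of $w^{-n}G_{aw}x$ lie between $-Cy$ and $Cy$ for every $a>0$. The proposition follows from (b). \qed

\subsection{Proof of Proposition \ref{pro:L2}}
By the triangle inequality and (e),
$$\big\|{\sup_j}^+G_{2^jw}x\big\|_2\leq\big\|{\sup_j}^+G_{2^j}x\big\|_2+2\Big(\sum_j\|G_{2^jw}x-G_{2^j}x\|_2^2\Big)^{1/2}.$$
The first term is at most $C\|x\|_2$ by Proposition \ref{pro:Lq} with $q=2$ and $w=1$. The second is at most $C(1+\log|w|)^{1/2}\|x\|_2$ by Lemma \ref{lem:square}, applied to the unitary representation $\alpha$ on $L_2(\M)$. \qed

\end{document}
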